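\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\Gal}{{\rm Gal}}

\begin{document}
\title{Non-vanishing Massey products of arbitrarily large length over fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd prime $p$, the Vanishing $n$-Massey Conjecture is false for infinitely many $n$. It fails for $n=p^j+1$ and, if $p\geq5$, for $n=p^j+2$, where $j\geq1$ is arbitrary. The examples of length $p^j+1$ are explicit and occur over rational function fields.
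\end{abstract}
\maketitle

\section{Introduction}
Let $G_F$ be the absolute Galois group of a field $F$, and let $p$ be a prime. Massey products give one way of telling such groups apart from general profinite groups. The $n$-fold Massey product of characters $\chi_1,\dots,\chi_n\in H^1(G_F,\F_p)$ is a subset $\langle\chi_1,\dots,\chi_n\rangle$ of $H^2(G_F,\F_p)$. It is \emph{defined} if it is non-empty, and it \emph{vanishes} if it contains $0$. Min\'a\v c and T\^an proposed the following statement (\cite{MT1,MT2}).

\begin{conj}[Vanishing $n$-Massey Conjecture]\label{conj}
Let $n\geq3$. Over any field, every defined $n$-fold Massey product with respect to $\F_p$ vanishes.
\end{conj}

For $n=3$ this is the main theorem of \cite{MT2}. It followed work of Hopkins and Wickelgren \cite{HoW}, and over fields containing a primitive $p$-th root of unity it is due to Matzri \cite{Ma}; see also \cite{EM,MT1}. Harpaz and Wittenberg \cite{HaW} proved the conjecture for number fields, and Merkurjev and Scavia \cite{MS2} proved it for $n=4$, $p=2$. Very recently Min\'a\v c, T\^an and Tho \cite{MTT} disproved it for $n=4$ and every odd $p$, and asked for which lengths it holds. As they point out, a counterexample cannot be lengthened by appending characters, because the proper consecutive subproducts of a defined product all vanish. So the conjecture could still have been true for all large $n$. We show that it is not.

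\begin{thm}[= Corollary~\ref{cor:rational} and Theorem~\ref{thm:q+2}]\label{thm:main}
Let $p$ be an odd prime and $q=p^j$ with $j\geq1$. Let $n=q+1$, or let $n=q+2$ and $p\geq5$. Then Conjecture~\ref{conj} fails for $n$ and $p$. More precisely, let $k$ be any field that contains a primitive $q$-th root of unity but no primitive $pq$-th root of unity. Then the conjecture fails over a finitely generated regular extension of $k$.
\end{thm}

For example, let $\zeta$ be a primitive $q$-th root of unity, $b=1-\zeta$ and $F=\Q(\zeta)(u_0,\dots,u_{p-1})$. Let $a$ be the norm of $\sum_i u_ib^{i/p}$ from $F(\sqrt[p]{b})$ to $F$. Then
\[
\langle\chi_a,\chi_{ab},\chi_{ab^2},\dots,\chi_{ab^q}\rangle
\]
is defined and does not contain $0$. We also obtain examples of length $q+1$ and transcendence degree $p-1$ over $\Q$, and examples of length $p+1$ over rational function fields over $\Q$ itself. The arithmetic examples in \cite{MTT} have transcendence degree $2(p-1)$.

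The obstruction comes from the cyclotomic character. We count degrees to show that a vanishing product gives a unipotent representation ramified along a divisor on which all $n$ characters coincide. A suitable valuation of that divisor produces two commuting inertia matrices, one of which is a single Jordan block. The cyclotomic action on this pair leads to a contradiction, first visible on the $(q+1)$-st or $(q+2)$-nd diagonal.

Ramification counts on Severi--Brauer varieties were applied to Massey products in \cite{MS1} and \cite{MTT}. Our Lemma~\ref{lem:degree} is an analogue of \cite[Lemma 4.3]{MTT}, and the proof of Lemma~\ref{lem:line} is the argument of \cite[Lemmas 5.1 and 5.2]{MTT}, written with intersection multiplicities. The module $B$ of Section 2, and its relation to conjugacy classes, play a central role in \cite{HaW}. The link between long Massey powers and Bockstein maps goes back to Kraines \cite{Kr}.

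Theorem~\ref{thm:main} does not determine all pairs $(n,p)$ for which the conjecture holds. We do not treat $p=2$ or other lengths, and our method gives nothing over fields containing all $p$-power roots of unity.

Section 2 contains the local obstruction. Section 3 treats the length $q+1$, and Section 4 the length $q+2$. These last two sections are independent of each other.

\section{Unipotent matrices and inertia}
Throughout, $p$ is odd and $q=p^j$ with $j\geq1$. Except in Corollary~\ref{cor:Q}, all fields contain a fixed primitive $q$-th root of unity $\zeta$. Using $\zeta^{q/p}$, we attach to $a\in F^\times$ its Kummer character $\chi_a\colon G_F\to\F_p$. We write $(a,b)=\chi_a\cup\chi_b$. The $p$-adic cyclotomic character $\theta$ satisfies
\[
\theta\equiv1+q\chi_\zeta\pmod{pq}.
\]
For $c\in\F_p$ let $[c]\in\{0,\dots,p-1\}$ be its representative.

\subsection{Unipotent matrices}
Let $n\geq4$, and let $U=\U_{n+1}(\F_p)$ be the group of upper unitriangular matrices of size $n+1$. Let $U^d$ consist of the $g\in U$ with $g_{il}=0$ for $0<l-i<d$, and put $\bar U=U/U^n$. By Dwyer's theorem \cite[Theorem 2.4]{Dwy}, the product $\langle\chi_1,\dots,\chi_n\rangle$ is defined if and only if there is a homomorphism $G_F\to\bar U$ with superdiagonal $(\chi_1,\dots,\chi_n)$. It vanishes if and only if there is such a homomorphism to $U$. (The signs in that theorem can be removed by conjugating with a diagonal matrix.)

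Put $A=U/U^2=\F_p^n$ and $B=U^2/U^4$. The group $B$ is the abelianization of $U^2$. It is a vector space with coordinates $y_i(g)=g_{i,i+2}$ and $z_i(g)=g_{i,i+3}$. An element $\alpha=(\alpha_i)\in A$ acts on $\beta\in B$ by conjugation:
\begin{equation}\label{eq:action}
y_i(\alpha\beta)=y_i(\beta),\qquad
z_i(\alpha\beta)=z_i(\beta)+\alpha_iy_{i+1}(\beta)-\alpha_{i+2}y_i(\beta).
\end{equation}
In particular $\alpha\beta$ is an affine function of $\alpha$.

\begin{lem}\label{lem:commute}
Suppose that $\gamma\in U^2$ commutes modulo $U^5$ with a matrix $g\in U$ of superdiagonal $\alpha$. Write $y_i=y_i(\gamma)$ and $z_i=z_i(\gamma)$. Then
\begin{enumerate}
\item $\alpha_{i+2}y_i=\alpha_iy_{i+1}$ for $1\leq i\leq n-2$;
\item $\alpha_{i+3}z_i=\alpha_iz_{i+1}$ whenever $1\leq i\leq n-3$ and $y_i=y_{i+2}=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Compare the entries $(i,i+3)$ and $(i,i+4)$ of $\gamma g$ and $g\gamma$.
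\end{proof}

We let $U$ act on $R=\F_p[t]/(t^{n+1})$ through the basis $t^n,\dots,t,1$. Multiplication by an element of $1+t^dR$ lies in $U^d$, and so does a substitution $t\mapsto t+O(t^{d+1})$. Two elements will be used repeatedly:
\[
x=\text{multiplication by }1+t,\qquad \sigma=\text{the substitution }t\mapsto t/(1+t).
\]
The superdiagonal of $x$ is $(1,\dots,1)$. The element $\sigma$ has order $p$, and $\sigma_{i,i+1}=i-n$.

\subsection{Inertia}\label{sub:inertia}
Let $w$ be a discrete valuation of a field $F$, with residue characteristic different from $p$. Extend $w$ to a separable closure. Let $\iota$ be an element of the inertia group that multiplies the $q$-th roots of a uniformizer by $\zeta$.

Let $\rho\colon G_F\to U$ be a homomorphism whose superdiagonal is unramified at $w$, and put $\gamma=\rho(\iota)\in U^2$. We call the image of $\gamma$ in $B$ the \emph{ramification} of $\rho$ at $w$. Since $\rho$ kills wild inertia, we have $\rho(g)\gamma\rho(g)^{-1}=\gamma^{\theta(g)}$ for $g$ in the decomposition group. As $\gamma^q\in U^{2q}\subseteq U^5$, Lemma~\ref{lem:commute} applies to $\gamma$ and every such $\rho(g)$.

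\begin{defn}
Let $K$ be a field and $a\in K^\times$. A discrete valuation $v$ of $K$ is \emph{adapted to $a$} if its residue characteristic is not $p$, the integer $v(a)$ is prime to $p$, and $\zeta$ is not a $p$-th power in its residue field.
\end{defn}

\begin{lem}\label{lem:adapted}
Suppose that $K$ has a valuation adapted to $a$. Let $K'$ be a finite extension, of degree prime to $p$, of a rational function field over $K$. Then every field between $K$ and $K'$ has a valuation adapted to $a$.
\end{lem}
\begin{proof}
The Gauss extension to the rational function field is adapted to $a$. The local degrees of its extensions to $K'$ add up to a number prime to $p$. So one of these extensions has ramification index and residue degree prime to $p$. It is adapted to $a$, and so are its restrictions to intermediate fields.
\end{proof}

\begin{prop}\label{prop:local}
Let $w$ be as above and let $a\in F^\times$ be a unit at $w$. Suppose that the residue field of $w$ has a valuation adapted to the residue of $a$. Let $\rho\colon G_F\to U$ have superdiagonal $(\chi_a,\dots,\chi_a)$ and ramification $\beta$ at $w$.
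\begin{enumerate}
\item If $n\geq q+1$, then $y_i(\beta)=0$ for all $i$.
\item If $n\geq q+2$ and $p\geq5$, then $\beta=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Compose $w$ with the adapted valuation. The inertia group $I$ of the composite contains $\iota$. The maximal pro-$p$ quotient of $I$ is $\Z_p(1)^2$, that is, it is abelian and the decomposition group acts on it through $\theta$ (see \cite[\S5.3]{EP}). By hypothesis there is $\iota'\in I$ with $\chi_a(\iota')=1$. There is also an element $\varphi$ of the decomposition group with $\theta(\varphi)=1+cq$ and $p\nmid c$.

The matrix $T=\rho(\iota')-1$ is a single nilpotent Jordan block, so its centralizer is $\F_p[T]\simeq R$. Suppose that $\gamma=\rho(\iota)\neq1$. Then
\[
\gamma=1+f(T),\qquad f(T)=\lambda T^d+O(T^{d+1}),\qquad\lambda\neq0,\quad d\geq2.
\]
Conjugation by $\rho(\varphi)$ sends $T$ to $(1+T)^{1+cq}-1=T+cT^q+O(T^{q+1})$. It therefore sends $\gamma$ to
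\[
\gamma+cd\lambda\,T^{q+d-1}+O(T^{q+d}).
\]
It also sends $\gamma$ to $\gamma^{1+cq}=\gamma+O(T^{dq})$, and $dq\geq q+d$. Since $T^n\neq0$, either $p\mid d$ or $q+d-1>n$. Hence $d\geq3$ in case (1), and $d\geq4$ in case (2).
\end{proof}

\section{Massey products of length $q+1$}
In this section $n=q+1$. Given $a$ and $b$, we put $\chi_i=\chi_a+(i-1)\chi_b$ for $i\in\Z$.

\subsection{A defining system}
\begin{prop}\label{prop:defined}
Let $a,b\in F^\times$, with $b$ not a $p$-th power. If $(a,b)=(b,\zeta)=0$, then $\langle\chi_1,\dots,\chi_n\rangle$ is defined.
\end{prop}
\begin{proof}
Write $a$ as the norm of some $s\in F(\sqrt[p]{b})$. By Shapiro's lemma, the Kummer class of $s$ with coefficients in $\mu_{pq}$ gives continuous maps $c_i\colon G_F\to\Z/pq$, for $i\in\Z/p$, such that
\[
c_i(gh)=c_i(g)+\theta(g)\,c_{i-\chi_b(g)}(h),\qquad \sum_ic_i\equiv\chi_a\pmod p.
\]
The elements $x_i=\sigma^ix\sigma^{-i}$ are multiplications by series $1+t+O(t^2)$. So they commute. Since $2q>n$, we have $x_i^q=1+t^q$ and $x_i^{pq}=1$. Define
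\[
\rho(g)=\Big(\prod_ix_i^{c_i(g)}\Big)\sigma^{\chi_b(g)}\in U .
\]
The superdiagonal of $\rho$ is $(\chi_1,\dots,\chi_n)$, and
\begin{equation}\label{eq:defect}
\rho(gh)=(1+t^q)^{\chi_\zeta(g)\chi_a(h)}\rho(g)\rho(h).
\end{equation}
Thus $\rho$ is a homomorphism to $U/U^q$. The group $\bar U$ is a central extension of $U/U^q$ by $\F_p^2$, given by the entries $(i,i+q)$ with $i=1,2$. By \eqref{eq:defect}, the two components $o_1,o_2$ of the obstruction to lifting are the same multiple of $(a,\zeta)$.

For $c\in\F_p$, add $ci\chi_\zeta$ to the entry $(i,i+q-1)$ of $\rho$, for $i=1,2,3$. The result is still a homomorphism to $U/U^q$, with the same superdiagonal. Up to a common sign, $o_i$ changes by
\[
c(i+1)\,\chi_i\cup\chi_\zeta+ci\,\chi_\zeta\cup\chi_{i+q-1}=c\,(a,\zeta),
\]
because $(b,\zeta)=0$. A suitable $c$ makes both components zero.
\end{proof}

Formula \eqref{eq:defect} also shows that this product vanishes over $F(\sqrt[p]{\zeta})$.

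\subsection{Ramification on a Severi--Brauer variety}
Let $k$ be a field and let $a,b\in k^\times$ satisfy $(a,b)\neq0$. Let $X$ be the Severi--Brauer variety of dimension $p-1$ attached to $(a,b)$, and let $F=k(X)$. Put
\[
K=k(\sqrt[p]{b}),\qquad L=K(\sqrt[p]{a}),\qquad \Gamma=\Gal(L/k)\simeq\F_p^2 .
\]
Then $X_K\simeq\P^{p-1}_K$. The subgroups of order $p$ of $\Gamma$ are $\Gamma_\infty=\Gal(L/K)$ and $\Gamma_m=\ker\chi_m$ for $m\in\Z/p$. The next lemma is well known.

\begin{lem}\label{lem:cycles}
Every $\Gamma$-invariant cycle of positive codimension on $X_L$ has degree divisible by $p$.
\end{lem}
\begin{proof}
It suffices to treat a closed subvariety $Z\subset X$ of dimension $r\leq p-2$. The space $H^0(Z_L,\mathcal O(m))$ has a semilinear action of $\Gamma$, twisted by a cocycle with Brauer class $\pm m(a,b)$. If $p\nmid m$, this class has index $p$, so the dimension of the space is divisible by $p$. The Hilbert polynomial of $Z_L$ has degree $r$ and coefficients in $\frac1{r!}\Z$. Modulo $p$ it has $p-1>r$ roots, so it is zero. Its leading coefficient is $\deg Z_L/r!$.
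\end{proof}

Until Theorem~\ref{thm:q+1}, we assume that there is a homomorphism $\rho\colon G_F\to U$ with superdiagonal $(\chi_1,\dots,\chi_n)$. Each $y_i\circ\rho$ restricts to the Kummer character of a function on $X_L$. For a prime divisor $E$ of $X_L$, let $y_i(E)\in\F_p$ be the order of this function along $E$. It is the $y_i$-coordinate of the ramification of $\rho$ along $E$, and it depends only on the $\Gamma$-orbit of $E$. By Lemma~\ref{lem:commute}, for $1\leq i\leq n-2$ we have
\begin{equation}\label{eq:recursion}
\begin{aligned}
y_i(E)&=y_{i+1}(E)&&\text{if $\Gamma_\infty$ fixes $E$},\\
(i-m+2)\,y_i(E)&=(i-m)\,y_{i+1}(E)&&\text{if $\Gamma_m$ fixes $E$}.
\end{aligned}
\end{equation}
In particular all $y_i(E)$ are zero if $\Gamma$ fixes $E$.

For a $\Gamma$-stable set $S$ of prime divisors, put
\[
d_i(S)=\sum_O y_i(O)\,\frac{\deg O}{p}\in\F_p ,
\]
where $O$ runs over the orbits in $S$ and $\deg O$ is the total degree. Only orbits of size $p$ contribute. We write $d_i$ when $S$ is the set of all prime divisors.

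\begin{lem}\label{lem:degree}
There is $\epsilon\in\F_p^\times$ such that $d_i=\epsilon$ for all $i$.
\end{lem}
\begin{proof}
In $H^2(\Gamma,\F_p)$ we have $\chi_i\cup\chi_{i+1}=\chi_1\cup\chi_2$. Hence $\rho_{i,i+2}-\rho_{13}$ differs from a character of $G_F$ by a normalized cochain of $\Gamma$. So there is $f\in F^\times$ with $y_i(E)-y_1(E)\equiv{\rm ord}_Ef$ for all $E$. The divisor of $f$ has degree $0$, so $d_i=d_1$.

Suppose that $d_1=0$. Then the invariant divisor $\sum[y_1(E)]E$ has degree divisible by $p^2$. The conjugates of a hyperplane of $X_K$ add up to an invariant divisor $H$ of degree $p$. After subtracting a multiple of $pH$, we obtain an invariant divisor of degree $0$. By Hilbert's Theorem 90 it is the divisor of some $f\in F^\times$.

Now $\chi_1$, $\chi_2$ and $\rho_{13}-\chi_f$ define a homomorphism $G_F\to\U_3(\F_p)$. On $G_{L(X)}$ its corner entry is unramified along every divisor of $\P^{p-1}_L$, so it is the Kummer character of a constant. The homomorphism therefore factors through $G_k$. This gives $(a,b)=0$ over $k$, a contradiction.
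\end{proof}

Fix $i$ with $1\leq i\leq n-3$, and put $Y_i(E)=(y_i(E),y_{i+2}(E))\in\F_p^2$. If $\Gamma_\infty$ fixes $E$, then $Y_i(E)$ lies on the diagonal. If $\Gamma_{i-s}$ fixes $E$, then \eqref{eq:recursion} gives
\begin{equation}\label{eq:line}
(s+2)(s+3)\,y_i(E)=s(s+1)\,y_{i+2}(E).
\end{equation}
This is the equation of a line unless $p=3$ and $s=0$, and in that case \eqref{eq:recursion} gives $Y_i(E)=0$. So for each subgroup $C$ of order $p$, the vectors $Y_i(E)$ of the divisors fixed by $C$ lie on one line through the origin.

\begin{lem}\label{lem:line}
Let $\Lambda\subset\F_p^2$ be a one-dimensional subspace and $S=\{E\mid Y_i(E)\in\Lambda\}$. Then $d_i(S)$ and $d_{i+2}(S)$ are both $\epsilon$ if $\Lambda$ is the diagonal, and both $0$ otherwise.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:degree} we may assume that $\Lambda$ is not the diagonal. Choose coordinates $\mu,\nu$ on $\F_p^2$ with $\Lambda=\ker\nu$. Put $\mu_E=[\mu(Y_i(E))]$ and $\nu_E=[\nu(Y_i(E))]$, and set
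\[
I=\{E\mid\nu_E=0\neq\mu_E\},\quad J=\{E\mid\nu_E\neq0\},\quad
D=\sum_{E\in I}\mu_EE,\quad D'=\sum_{E\in J}\nu_EE .
\]
By Lemma~\ref{lem:degree}, $\deg D'$ is divisible by $p$ but not by $p^2$. We must show that $p^2\mid\deg D$. By B\'ezout's theorem it suffices to show that $p^3$ divides the degree of the intersection cycle $D\cdot D'=\sum_We_WW$.

The entry $(i,i+4)$ of $\rho$ shows that $(y_i\circ\rho)\cup(y_{i+2}\circ\rho)=0$ over $L(X)$. So there are $f,g\in L(X)^\times$ with $(f,g)=0$ whose orders along each $E$ are $\mu_E$ and $\nu_E$ modulo $p$. Let $W$ be a subvariety of codimension $2$. Its local ring is factorial. After multiplying by $p$-th powers we may thus assume that these orders are exactly $\mu_E$ and $\nu_E$ for all $E\supset W$. For such $E$, the tame symbol $\pm g^{\mu_E}/f^{\nu_E}$ is a $p$-th power in $L(E)$. Taking its order along $W$ (see \cite[\S1.2]{Fu}), we get
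\[
r(E):=\sum_{E'\neq E}(\mu_E\nu_{E'}-\nu_E\mu_{E'})\,i_W(E,E')\equiv0\pmod p,
\]
where $i_W$ is the intersection multiplicity. By antisymmetry,
\[
e_W=\sum_{E\in I}r(E)=-\sum_{E\in J}r(E).
\]
So $p\mid e_W$. If $W$ has trivial stabilizer, its orbit contributes a multiple of $p^3$ to $\deg(D\cdot D')$.

Otherwise $W$ is fixed by a subgroup $C$ of order $p$. By the observation preceding the lemma, $C$ acts freely on $I$ or on $J$. The function $r$ is $C$-invariant, so $p^2\mid e_W$. By Lemma~\ref{lem:cycles}, the orbit of $W$ again contributes a multiple of $p^3$.
\end{proof}

\begin{cor}\label{cor:forced}
There is a prime divisor $E$ of $X_L$, fixed by $\Gamma_\infty$ and of degree prime to $p$, such that $y_1(E)\neq0$.
\end{cor}
\begin{proof}
Let $S_m$ be the set of prime divisors fixed by $\Gamma_m$. By \eqref{eq:recursion}, $d=d_i(S_\infty)$ does not depend on $i$. It suffices to show that $d=\epsilon$.

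For $p=3$, no divisor in $S_m$ with $m\neq\infty$ has $Y_1(E)$ non-zero and on the diagonal. So $d=\epsilon$ by Lemma~\ref{lem:line}.

Let $p\geq5$. For $m=1,2$ put $e_m=d_{m+1}(S_m)/2$. By \eqref{eq:recursion},
\[
d_{m+s}(S_m)=s(s+1)e_m\qquad(1\leq s\leq p-2).
\]
The line \eqref{eq:line} is $\{y_i=0\}$ exactly when $s=0$ or $s=-1$. Lemma~\ref{lem:line} for this line and $i=1$ gives
\[
0=d_3(S_1)+d_3(S_2)=6e_1+2e_2 .
\]
The line \eqref{eq:line} is the diagonal exactly when $s=(p-3)/2$. For this $s$ and $m=1,2$ we have $m+s\leq n-3$. Lemma~\ref{lem:line} with $i=m+s$ gives
\[
\epsilon=d+s(s+1)e_m\qquad(m=1,2).
\]
Hence $e_1=e_2$. It follows that $8e_1=0$, and so $d=\epsilon$.
\end{proof}

\begin{thm}\label{thm:q+1}
Let $k$ be a field containing a primitive $q$-th root of unity $\zeta$. Let $a,b\in k^\times$ satisfy $(a,b)\neq0$ and $(b,\zeta)=0$, and suppose that $k(\sqrt[p]{b})$ has a valuation adapted to $a$. Let $F$ be the function field of the Severi--Brauer variety of $(a,b)$. Then $\langle\chi_a,\chi_{ab},\dots,\chi_{ab^q}\rangle$ is defined over $F$ and does not contain $0$.
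\end{thm}
\begin{proof}
The field $F$ is regular over $k$ and splits $(a,b)$. So the product is defined by Proposition~\ref{prop:defined}.

Suppose that it vanishes, and take $\rho$ as above and $E$ as in Corollary~\ref{cor:forced}. Then $E$ descends to an integral hypersurface $E_0\subset\P^{p-1}_K$ of degree prime to $p$. Projection from a rational point outside $E_0$ makes $K(E_0)$ an extension of that degree of a rational function field over $K$. By Lemma~\ref{lem:adapted}, $K(E_0)$ has a valuation adapted to $a$. Over $K(X)$ all the $\chi_i$ equal $\chi_a$. Proposition~\ref{prop:local}(1) gives $y_1(E)=0$, a contradiction.
\end{proof}

\subsection{Some consequences}
\begin{cor}\label{cor:rational}
Let $k_0$ be a field containing $\zeta$. Let $b\in k_0^\times$ be such that $(b,\zeta)=0$ and $b,\zeta$ are independent modulo $p$-th powers. Let $F=k_0(u_0,\dots,u_{p-1})$ and let $a$ be the norm of $\sum u_ib^{i/p}$. Then $\langle\chi_a,\chi_{ab},\dots,\chi_{ab^q}\rangle$ is defined over $F$ and does not vanish.

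One can take $k_0=\Q(\zeta)$ and $b=1-\zeta$. If $k$ is any field in which $\zeta$ is not a $p$-th power, one can take $k_0=k(r)$ and $b=1-\zeta r^p$.
\end{cor}
\begin{proof}
Over $k_0(a)$, the field $F$ is the function field of the variety of elements of norm $a$, which is birational to the Severi--Brauer variety of $(a,b)$. The symbol $(a,b)$ has non-trivial residue at $a=0$, and the $a$-adic valuation of $k_0(\sqrt[p]{b})(a)$ is adapted to $a$. So Theorem~\ref{thm:q+1} applies. In both examples, $b$ is a norm from $k_0(\sqrt[p]{\zeta})$ and is a uniformizer for a discrete valuation of $k_0$.
\end{proof}

\begin{cor}
Conjecture~\ref{conj} fails for $n=q+1$ over a finitely generated field of transcendence degree $p-1$ over $\Q$.
\end{cor}
\begin{proof}
Let $k=\Q(\zeta)$ and $b=1-\zeta$. By Chebotarev's theorem there are primes $\mathfrak p_1,\mathfrak p_2\nmid p$ of $k$ such that $\mathfrak p_1$ is inert in $k(\sqrt[p]{b})$, while $\mathfrak p_2$ splits in $k(\sqrt[p]{b})$ and is inert in $k(\sqrt[p]{\zeta})$. Apply Theorem~\ref{thm:q+1} to any $a$ of valuation $1$ at both primes.
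\end{proof}

\begin{cor}\label{cor:Q}
Conjecture~\ref{conj} fails for $n=p+1$ over the rational function field in $p(p-1)$ variables over $\Q$.
\end{cor}
\begin{proof}
Let $q=p$ and $k_0=\Q(\zeta)$. Choose a prime $\ell\equiv1\pmod{p^2}$, and let $M\subset\Q(\mu_\ell)$ have degree $p$ over $\Q$. Write $Mk_0=k_0(\sqrt[p]{b})$. The obstruction to lifting $\chi_b$ to $\Z/p^2$ is $\pm(b,\zeta)$, so $(b,\zeta)=0$. Ramification at $\ell$ shows that $b$ and $\zeta$ are independent.

Let $F$ be the function field of the $\Q$-vector space $Mk_0$, and let $f\in FMk_0$ be its generic element. For $\tau\in\Gal(FMk_0/FM)$ choose $m_\tau\in\Z$ with $m_\tau\theta(\tau)\equiv1\pmod p$ and $m_1=1$. Put $s=\prod\tau(f)^{m_\tau}$. Then $\tau(s)\equiv s^{\theta(\tau)}$ modulo $p$-th powers, so $\chi_s$ descends to $FM$. The characters $\chi_b$ and $\chi_\zeta$ descend to $\Q$.

The corrected homomorphism to $U/U^p$ in the proof of Proposition~\ref{prop:defined} is built from these three characters, so it is defined over $F$. Its obstruction to lifting to $\bar U$ vanishes over $Fk_0$, hence over $F$. The product is therefore defined over $F$.

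The elements $s$ and $\tau(f)$, $\tau\neq1$, are independent generic elements of the $k_0$-vector space $Mk_0$. So $Fk_0$ is purely transcendental over the field $F_0$ of Corollary~\ref{cor:rational}. The map $G_{Fk_0}\to G_{F_0}$ has a section, given by Puiseux series. Hence the product does not vanish over $Fk_0$, nor over $F$.
\end{proof}

\section{Massey products of length $q+2$}
In this section $p\geq5$ and $n=q+2\geq7$. Let $k$ be a field containing $\zeta$, in which $\zeta$ is not a $p$-th power. Let $V$ be the regular representation of $\bar U$ over $k$, let $N=U^2/U^n$, and put
\[
F=k(V)^{\bar U},\qquad F_1=k(V)^N .
\]
The projection $\rho_0\colon G_F\to\bar U$ shows that the Massey product of its superdiagonal entries is defined. Until Theorem~\ref{thm:q+2}, we assume that there is a homomorphism $\rho\colon G_F\to U$ with the same superdiagonal.

\subsection{Comparing the two homomorphisms}
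Let $E$ run over the $N$-orbits of prime divisors of $V$, and let $f_E\in k[V]$ be a reduced equation of $E$. The group $N$ acts on $f_E$ through a character $\psi_E\in{\rm Hom}(B,\F_p)$. Let $\beta_E\in B$ be the ramification of $\rho|_{G_{k(V)}}$ along any component of $E$. For $\alpha\in A$ we have $\beta_{\alpha E}=\alpha\beta_E$ and $\psi_{\alpha E}=\psi_E\circ\alpha^{-1}$. Both are affine functions of $\alpha$.

Let $A_E$ be the stabilizer of $E$ in $A$. By Subsection~\ref{sub:inertia}, the equations of Lemma~\ref{lem:commute} hold for the coordinates of $\beta_E$ and every $\alpha\in A_E$. We put $z=z_3$.

\begin{lem}\label{lem:rank}
If one of $z(\beta_E)$, $y_3(\beta_E)$, $y_4(\beta_E)$ is non-zero, then $\dim A/A_E\geq2$.
\end{lem}
\begin{proof}
If $y_i(\beta_E)\neq0$ for some $i$ with $2\leq i\leq5$, then Lemma~\ref{lem:commute}(1), for the indices $i-1$ and $i$, gives two independent equations on $A_E$. Otherwise use Lemma~\ref{lem:commute}(2) for the indices $2$ and $3$.
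\end{proof}

For a linear form $\lambda$ on $B$, put $\Phi_\lambda=\prod_Ef_E^{[\lambda(\beta_E)]}$. On $G_{F_1}$ we have $\lambda\circ\rho=\chi_g$ for some $g\in F_1^\times$. Write $g=c\,\Phi_\lambda h^p$ with $c\in k^\times$ and $h\in k(V)$. The divisor of $h$ is $N$-invariant, so $N$ acts on $h$ through a character $\vartheta_\lambda\in{\rm Hom}(B,\F_p)$. Thus $h^p$ and $\Phi_\lambda$ lie in $F_1$, and
\begin{equation}\label{eq:kummer}
\lambda\circ\rho=\chi_{c\Phi_\lambda}+\vartheta_\lambda\circ\rho_0\quad\text{on }G_{F_1}.
\end{equation}
This equation determines $\vartheta_\lambda$. In particular $\vartheta_{\lambda\circ\alpha}=\vartheta_\lambda\circ\alpha$ for $\alpha\in A$.

\begin{lem}\label{lem:theta}
The forms $\vartheta_z$ and $z$ agree on $U^3/U^4$.
\end{lem}
\begin{proof}
First let $y$ be a linear combination of the $y_i$. Then $y\circ\rho-y\circ\rho_0$ extends to a character $\chi_g$ of $G_F$, with $g\in F^\times$. Write $g=c\,\Phi_yh^p$. The divisor of $h$ is $\bar U$-invariant, so $N=[\bar U,\bar U]$ fixes $h$. Hence $\vartheta_y=y$.

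Now fix $\alpha\in A$. By \eqref{eq:action} we have $z\circ\alpha=z+y$, where $y$ is a combination of $y_3$ and $y_4$. Let $S$ be the set of those $E$ with $[z(\beta_E)]+[y(\beta_E)]\geq p$. Then $\Phi_z\Phi_y=\Phi_{z+y}\prod_{E\in S}f_E^p$, and so
\[
\vartheta_z\circ\alpha=\vartheta_z+y+\sum_{E\in S}\psi_E .
\]
By Lemma~\ref{lem:rank}, an $A$-orbit that meets $S$ is an affine space of dimension at least $2$. On it, $y(\beta_E)$ is constant and $z(\beta_E)$ is affine. So $S$ is a disjoint union of affine lines. The affine function $\psi_E$ has sum zero on each line. Hence $\vartheta_z-z$ is $A$-invariant. It therefore kills all elements $\alpha\beta-\beta$, and these span $U^3/U^4$.
\end{proof}

\subsection{Monomial valuations}
Let $\sT$ be the image of $1+t^3R$ in $\bar U$. It is an abelian subgroup of $N$, killed by $q$ and centralized by $x$. For $\delta\in\sT$, choose a basis of linear forms $\xi$ on $V$ with $\delta\xi=\zeta^r\xi$, where $0\leq r=r(\xi)<q$. Let $v_\delta$ be the monomial valuation of $k[V]$ with $v_\delta(\xi)=r/q$. It does not depend on the basis. For $g$ normalizing $\sT$ we have
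\begin{equation}\label{eq:val}
v_{g\delta g^{-1}}(gf)=v_\delta(f),\qquad p\,v_\delta(f_E)\equiv\psi_E(\delta)\pmod{p\Z}.
\end{equation}
By \eqref{eq:action}, $U^3/U^4=(x-1)B$. So if $x\in A_E$, then $f_E$ is $\sT$-invariant and $v_\delta(f_E)\in\Z$.

\begin{prop}\label{prop:test}\mbox{}
\begin{enumerate}
\item For $\delta\in\sT$ we have $v_\delta(\Phi_z)\equiv-z(\delta)\pmod p$.
\item If $x\in A_E$ and $\beta_E\neq0$, then $\delta\mapsto v_\delta(f_E)\bmod p$ is a homomorphism $\sT\to\F_p$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $K=k(a)$, with $a$ an indeterminate. The $a$-adic valuation is adapted to $a$. For $u\in1+q\Z_p$, let $\varphi_u\in N$ be the substitution $t\mapsto(1+t)^u-1$. Then $\varphi_ux\varphi_u^{-1}=x^u$. Moreover $\varphi_u$ acts trivially on $1+t^3R$ modulo $t^{q+2}=t^n$, so it centralizes $\sT$ in $\bar U$. If $c\colon G_K\to\Z_p(1)$ is a Kummer cocycle of $a$, then
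\[
\pi_0(g)=x^{c(g)}\varphi_{\theta(g)}
\]
is a homomorphism $G_K\to\bar U$ that centralizes $\sT$.

Let $\delta_1,\delta_2,\delta_3\in\sT$ have product $1$. Let $\tau$ be an indeterminate, let $\tau_1,\tau_2,\tau_3\in K$ be distinct, and let $c_i\colon G_{K(\tau)}\to\Z/q$ be the Kummer character of $\tau-\tau_i$. We obtain a homomorphism
\[
\pi=\pi_0\,\delta_1^{c_1}\delta_2^{c_2}\delta_3^{c_3}\colon G_{K(\tau)}\to\bar U
\]
with superdiagonal $(\chi_a,\dots,\chi_a)$.

Let $\Omega$ be a separable closure of $K(\tau)$. Let $G_{K(\tau)}$ act on $\Omega(V)$, naturally on $\Omega$ and through $\pi$ on $k(V)$. The fixed field $F'$ contains $F$, and $\rho_0$ restricts to $\pi$ on $G_{F'}$. So $\rho|_{G_{F'}}$ has superdiagonal $(\chi_a,\dots,\chi_a)$.

Choose a basis of linear forms $\xi$ that diagonalizes $\sT$, and put
\[
\xi'=\xi\prod_i(\tau-\tau_i)^{-v_{\delta_i}(\xi)} .
\]
The Galois group acts on the $\xi'$ through $\pi_0$. So they are coordinates, over a separable closure of $K$, on the twist $W$ of $V$ by $\pi_0$. This twist is a $K$-vector space, its decomposition into $\sT$-eigenspaces is defined over $K$, and $F'=K(\mathbb A^1\times W)$.

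(1) The valuation $\tau=\tau_1$ of $F'$ induces $v_{\delta_1}$ on $k[V]$, and $\rho_0(\iota)=\delta_1$. Its residue field $K(W)$ is rational over $K$. By Lemma~\ref{lem:adapted} and Proposition~\ref{prop:local}(2), we have $z(\rho(\iota))=0$. Now evaluate \eqref{eq:kummer} at $\iota$ and use Lemma~\ref{lem:theta}.

(2) Put $m_i=v_{\delta_i}(f_E)$. It suffices to show that $p\mid m_1+m_2+m_3$. We have
\[
f_E=P(\tau,\xi')\prod_i(\tau-\tau_i)^{m_i},
\]
where $P$ is a polynomial with no non-constant factor in $\tau$ alone. Since the image of $\pi_0$ stabilizes $E$, the divisor $D=\{P=0\}$ of $\mathbb A^1\times W$ is defined over $K$. Its components lie over components of $E$, and the constant field extensions $\Omega(V)/F'$ and $\Omega(V)/k(V)$ are unramified along them. So $\rho|_{G_{F'}}$ has non-zero ramification along every component of $D$.

Consider the generic polynomial map $\mathbb A^1\to W$ whose coordinate $\xi'$ has degree $p-\sum_iv_{\delta_i}(\xi)$; this number is a positive integer. The map is defined over a rational function field $K_1$ over $K$. It pulls $P$ back to a polynomial in $\tau$ of degree
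\[
p\deg f_E-(m_1+m_2+m_3).
\]
If this degree is prime to $p$, the graph of the map meets $D$ in a closed point of degree prime to $p$ over $K_1$. Evaluation of polynomial maps is a flat morphism to $\mathbb A^1\times W$, so this point lies over the generic point of a component $D_0$ of $D$. By Lemma~\ref{lem:adapted}, $K(D_0)$ has a valuation adapted to $a$. This contradicts Proposition~\ref{prop:local}(2).
\end{proof}

\begin{cor}\label{cor:affine}
Suppose that $x\in A_E$ and $\beta_E\neq0$, and let $\delta\in\sT$. Then $\sigma\notin A_E$, and $v_\delta(f_{\sigma^mE})\bmod p$ is an affine function of $m\in\F_p$.
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:commute} to $x$. Either all $y_i(\beta_E)$ are equal and non-zero, or they are all zero and all $z_i(\beta_E)$ are equal and non-zero. Accordingly $A_E$ satisfies the equation $\alpha_1=\alpha_3$ or the equation $\alpha_1=\alpha_4$. Since $p\geq5$, the superdiagonal of $\sigma$ satisfies neither.

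For $m\geq2$, the substitution $t\mapsto t+t^{m+1}$ lies in $N$. By \eqref{eq:val}, the homomorphism of Proposition~\ref{prop:test}(2) is invariant under it. This substitution multiplies $1+t^3$ by $1+3t^{m+3}+O(t^{m+4})$, and these elements generate $1+t^5R$. So the homomorphism factors through $(1+t^3R)/(1+t^5R)\simeq\F_p^2$, on which $(\sigma-1)^2=0$.
\end{proof}

\begin{thm}\label{thm:q+2}
Let $p\geq5$ and $n=q+2$. Let $k$ be a field that contains a primitive $q$-th root of unity but no primitive $pq$-th root of unity. Then the $n$-fold Massey product of the superdiagonal characters of $\bar U$ is defined over $k(V)^{\bar U}$ and does not contain $0$.
\end{thm}
\begin{proof}
Suppose that $\rho$ exists, and let $\delta=1+t^3$. By Proposition~\ref{prop:test}(1),
\[
\sum_E[z(\beta_E)]\,v_\delta(f_E)\equiv-1\pmod p .
\]
We show that each $A$-orbit $O$ contributes an element of $p\Z$ to this sum. We may assume that $z(\beta_E)$ is not identically zero on $O$. By Lemma~\ref{lem:rank}, $O$ is then an affine space of dimension at least $2$.

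\medskip\noindent
{\bf Case 1:} $x$ fixes the elements of $O$. By Corollary~\ref{cor:affine}, $O$ is a union of $\sigma$-orbits of size $p$. On each of them the summands are integers, given modulo $p$ by a polynomial of degree at most $2$ in $m\in\F_p$. Since $2<p-1$, their sum is divisible by $p$.

\medskip\noindent
{\bf Case 2:} $x$ acts freely on $O$. By \eqref{eq:val}, $v_\delta(f_E)$ is constant on each $x$-orbit. The sum of the $[z(\beta_E)]$ over an $x$-orbit is $pr$ for an integer $r$. If the affine function $z(\beta_E)$ is $x$-invariant on $O$, then $r=[z(\beta_E)]$. Otherwise $r=(p-1)/2$. In both cases $r\bmod p$ is an affine function on $O/\langle x\rangle$.

By \eqref{eq:val}, each $x$-orbit contributes an integer congruent to $r\psi_E(\delta)$ modulo $p$. The value $\psi_E(\delta)$ is constant on $O$, because $A$ fixes the image of $\delta$ in $B$. As $O/\langle x\rangle$ has positive dimension, the total contribution is divisible by $p$.

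\medskip
This contradiction shows that $\rho$ does not exist.
\end{proof}

\end{document}
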